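\documentclass[12pt]{amsart}
\usepackage[letterpaper,left=2.5cm,top=2.5cm,bottom=2.75cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint,times,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bmo}{{\textnormal{BMO}}}
\newcommand{\vmo}{{\textnormal{VMO}}}
\newcommand{\nb}[1]{\|#1\|_{\bmo}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{innerprop}{Property}
\newenvironment{property}[1]
{\renewcommand\theinnerprop{#1}\innerprop}{\endinnerprop}
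\numberwithin{equation}{section}

\begin{document}

\title[Continuity of rearrangements on BMO]
{Peaks, logarithms, and continuity of rearrangements on BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all points at which the decreasing rearrangement is
continuous on BMO of a cube. Besides a uniform absence of jumps in $f^*$,
the condition is that at every small scale, $f$ and $-f$ each have either
a single isolated peak or level sets that grow locally like those of a
logarithm. Functions in VMO fall under the second alternative, with slope
zero. For bounded functions, the condition reduces to an expansion
property of level sets. In contrast with Sobolev spaces, the points of
continuity are not dense.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Since rearrangements are nonlinear, a bound on the norm of the rearranged
function does not say whether it depends continuously on the original one.
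In Sobolev spaces, both questions have been settled. The symmetric
decreasing rearrangement never increases $\|\nabla f\|_p$, and it is
continuous on $W^{1,p}(\R)$ by a theorem of Coron~\cite{cor}. In dimension
$n\ge2$, Almgren and Lieb~\cite{al} showed that it is continuous at some
functions and not at others, and they identified the points of continuity.
These are the co-area regular functions, which form a dense set.

On the space BMO of John and Nirenberg~\cite{jn}, the boundedness of the
decreasing rearrangement goes back to Bennett, DeVore and
Sharpley~\cite{bds}; see \cite{kl,ko,bdg1} for the constants. Its
continuity was first studied by Burchard, Dafni and Gibara~\cite{bdg2}.
They gave an example of discontinuity, and proved that on a cube the
rearrangement preserves Sarason's space VMO and is continuous at each of
its points. Subsequent work has sharpened the bounds on the oscillation of
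$f^*$ \cite{sz,asz}, but we know of no further result on continuity. The
purpose of this paper is to prove the analogue for BMO of the
characterization of Almgren and Lieb.

We work on $Q_0=(0,1)^n$, and cubes are subcubes of $Q_0$ with sides
parallel to the axes. We write $f^*$ for the decreasing function on $(0,1)$
that has the same distribution as $f$ itself, rather than $|f|$. This map
commutes with adding constants, so it acts on BMO modulo constants. The two
conventions agree for nonnegative functions, which are treated in
Corollary~\ref{cor-cone}. We do not study the map $f\mapsto|f|$.

A function of small BMO norm can lift one part of the graph of $f$ far
above the others, provided that these parts are small and far apart. The
lifted part then decides how the rearrangement behaves near the origin. It
turns out that $f$ has exactly two ways of withstanding this.

The first is to have only one part that can reach the top. A cube $Q$ with
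centre $x_Q$ and sidelength $\ell$ is an {\em $\eps$-peak} of $f$ if
\begin{equation}\label{eq-peak}
\Bigl|\Bigl\{x\in Q_0: f(x)>f_Q-\eps\log\Bigl(1+\frac{|x-x_Q|}{\ell}\Bigr)
\Bigr\}\Bigr|\le \frac{|Q|}{\eps}\,,
\end{equation}
where $f_Q$ is the mean of $f$ on $Q$. Thus $f$ falls off at least
logarithmically away from $Q$.

The second is to grow at the same rate near every part. For a measurable
set $A\subset Q_0$ and $u\in\R$, the {\em shadow} $\Sigma_\eps(A,u)$
consists of the points $y$ for which there are an open cube $Q\ni y$ and a
number $\theta\in(0,1)$ with
\begin{equation}\label{eq-shadow}
\bigl|\{x\in A\cap Q: f(y)>f(x)-u+\eps\log(1/\theta)\}\bigr|>\theta|Q|\,.
\end{equation}
In words, $f(y)$ lies less than $u$ below the values of $f$ on a nearby
part of $A$, with a penalty if that part is sparse. We say that $f$ is
{\em $(\delta,\eps)$-logarithmic at scale $s$} if there is a slope $a\ge0$
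such that
\begin{equation}\label{eq-log}
\Bigl|\Sigma_\eps\Bigl(A,\ \delta+a\log\frac{t}{|A|}\Bigr)\Bigr|\ge t
\qquad\text{whenever } |A|,\,t\in[s,3s]\,.
\end{equation}
Finally, $f$ is {\em regular} if for every $\delta>0$ there is an
$\eps\in(0,\frac13)$ such that, for each $s\in(0,\eps)$, either $f$ has an
$\eps$-peak of measure $s$, or $f$ is $(\delta,\eps)$-logarithmic at
scale~$s$.

\begin{introtheorem}[Characterization]\label{thm-main}
The map $f\mapsto f^*$ from $\bmo(Q_0)$ to $\bmo(0,1)$ is continuous at $f$
if and only if
\begin{enumerate}[\rm (i)]
\item $f^*(s)$ is a uniformly continuous function of
$\log\frac{s}{1-s}$, and
\item both $f$ and $-f$ are regular.
\end{enumerate}
\end{introtheorem}

The heart of the theorem is a rigidity statement, Lemma~\ref{lem-rigid}: at
a point of continuity, as soon as a small level set has two distant parts,
$f^*$ is asymptotically an exact logarithm at that scale. The theorem also
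leads to the conclusion that regularity depends only on the class of $f$
modulo VMO, as long as (i) holds (Corollary~\ref{cor-vmo}). The results of
\cite{bdg2} on a cube correspond to the class of zero. Outside VMO, the
answer is sensitive to the geometry of the singularities. For instance, the
rearrangement is continuous at $\log(x_1^2+x_2^2)$ but not at
$\log(x_1^2+x_2^4)$.

Condition~\eqref{eq-log} ranges over all sets $A$, like Hall's condition in
matching theory. For bounded functions it takes a simpler form. Let $M$ be
the uncentred maximal operator over cubes. We call $f$ {\em expanding} if
for all $\delta>0$ and $K>1$ there is a $\theta>0$ such that
\begin{equation}\label{eq-expand}
\bigl|\{f>\lambda-\delta\}\cap\{M\chi_A>\theta\}\bigr|\ge K|A|
\qquad\text{whenever } \lambda\in\R,\ A\subset\{f>\lambda\},\ |A|\le\theta\,.
\end{equation}

\begin{introtheorem}[Bounded functions]\label{thm-bounded}
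The rearrangement is continuous on BMO at a function $f\in L^\infty(Q_0)$
if and only if the essential range of $f$ is an interval and both $f$ and
$-f$ are expanding.
\end{introtheorem}

\noindent In particular, $f$ itself may have jumps, or oscillate like
$\sin(1/x)$; see Example~\ref{ex-bounded}. Our last result has no
counterpart in Sobolev spaces.

\begin{introtheorem}[Persistent discontinuity]\label{thm-open}
In every dimension, there is an open ball in $\bmo(Q_0)$ at each point of
which the rearrangement is discontinuous.
\end{introtheorem}

Most of our perturbations are logarithms of maximal functions, as
introduced by Coifman and Rochberg~\cite{cr}. Separating distant sets by
functions of small BMO norm is a theme of Garnett--Jones~\cite{gj} and
Uchiyama~\cite{uch}. The alternative between concentration and splitting is
modelled on that of Lions~\cite{lions}, and splitting leads to a functional
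equation of Choquet--Deny type~\cite{deny}, which we solve directly. The
use of P\'olya's theorem away from the endpoints is taken
from~\cite{bdg2}.

\section{{\bf Preliminaries}}

The letters $C$ and $c$ denote positive constants. They depend only on $n$,
unless the context shows otherwise. Sets of measure zero are ignored.

\subsection{Rearrangements}
For $0<s<1$, let $f^*(s)=\inf\{\lambda\in\R:|\{f>\lambda\}|\le s\}$.

\begin{property}{R1}\label{R1}
The rearrangement preserves order and is non-expansive in $L^1$ and
$L^\infty$. Moreover $(-f)^*(s)=-f^*(1-s)$ for almost every $s$. If
$h\le f+\delta$ outside a set of measure $\sigma$, then
$h^*(s+\sigma)\le f^*(s)+\delta$.
\end{property}

A {\em top set} of $f$ of measure $s$ is a set $E$ with $|E|=s$ and
$\{f>f^*(s)\}\subset E\subset\{f\ge f^*(s)\}$. Top sets exist for every
$s$, and can be chosen nested.

\begin{property}{R2}\label{R2}
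If $h\le f$, with equality on a top set $E$ of $f$, then $h^*=f^*$ on
$(0,|E|)$. If $f$ is strictly larger at every point of $U$ than at every
point of $W$, then each top set of $f$ contains $U$ or is disjoint
from~$W$.
\end{property}

\subsection{Mean oscillation}
We write $\cO(f,Q)=\fint_Q|f-f_Q|$ and $\nb f=\sup_Q\cO(f,Q)$. The space
$\vmo(Q_0)$ is the closure of the Lipschitz functions in this
seminorm~\cite{sar,bn}. We use the following standard facts.

\begin{property}{B1}\label{B1}
(John--Nirenberg~\cite{jn}.)
$|\{x\in Q:|g-g_Q|>\lambda\}|\le C|Q|\exp(-c\lambda/\nb g)$.
\end{property}

\begin{property}{B2}\label{B2}
(Coifman--Rochberg~\cite{cr}.) If $0\ne\phi\in L^1(Q_0)$, then
$\nb{\log M\phi}\le C$. The functions $\log(1+|x-x_0|/\ell)$ are likewise
uniformly bounded in BMO.
\end{property}

\begin{property}{B3}\label{B3}
If $\nb g\le c$, then for every set $A$ and every $\Lambda>0$,
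$$
\bigl|\{M(e^g\chi_A)>\Lambda e^g\}\bigr|\le C\Lambda^{-2}|A|\,.
$$
\end{property}

Indeed, extend $g$ to $\R^n$ by reflections. By Property~\ref{B1},
$e^{-2g}$ is an $A_2$ weight with constant at most $C$, and Muckenhoupt's
theorem~\cite{muck} gives $\int M(e^g\chi_A)^2e^{-2g}\le C|A|$.

\begin{property}{B4}\label{B4}
(Cutoffs.) For $|E|>0$ and $0<\theta<\frac12$, let
$$
\zeta_{E,\theta}=\Bigl(1+\frac{\log M\chi_E}{\log(1/\theta)}\Bigr)_+\,.
$$
Then $0\le\zeta_{E,\theta}\le1$ and $\zeta_{E,\theta}=1$ on $E$. By the
weak type inequality for $M$ and Property~\ref{B2},
$$
|\{\zeta_{E,\theta}>0\}|\le C|E|/\theta\,,\qquad
\nb{\zeta_{E,\theta}}\le C/\log(1/\theta)\,.
$$
\end{property}

\subsection{Stability and profiles}
Set $\tau(s)=\log\frac s{1-s}$.

\begin{property}{R3}\label{R3}
For $f\in\bmo(Q_0)$ and $s,t\in(0,1)$,
$$
|f^*(s)-f^*(t)|\le C\nb f\bigl(1+|\tau(s)-\tau(t)|\bigr)\,.
$$
\end{property}

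To see this, recall that $\nb{f^*}\le C\nb f$ \cite{bds,ko}; the signed
case follows by applying the bound to $(f+N)_+$ and letting $N\to\infty$.
By monotonicity, $f^*(s)-f^*(2s)\le3\cO(f^*,(0,3s))$ for $s\le\frac13$.
Iterate, and argue in the same way at the other endpoint.

\begin{definition}
Let $f\in\bmo(Q_0)$. We call $f^*$ {\em log-continuous} if it is a
uniformly continuous function of $\log s$ on $(0,s_0]$ for every $s_0<1$.
We call $f$ {\em stable} if
$$
\osc_{[s,2s]}\bigl((f+g)^*-f^*\bigr)\to0\qquad\text{as}\quad \nb g+s\to0\,,
$$
where $\osc$ is the supremum minus the infimum.
\end{definition}

Condition (i) of Theorem~\ref{thm-main} says that $f^*$ and $(-f)^*$ are
log-continuous. In the definition of stability, $[s,2s]$ may be replaced by
$[s/L,Ls]$ for any fixed $L>1$.

Stability also controls perturbations that are not small, but vary slowly.

\begin{lemma}\label{lem-slow}
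Given $H,L,\eta>0$, there is a $\kappa>0$ with the following property. Let
$h$ be measurable, $|v|\le H$, $s\le\kappa$, and
$\Lip(v)s^{1/n}\le\kappa$. Then there is a function $\tilde v$ with
$\nb{\tilde v}\le\eta$ such that $(h+\tilde v)^*=(h+v)^*$ on $(0,Ls)$.
\end{lemma}

\begin{proof}
Adding a constant, we assume $0\le v\le2H$. Let $E$ be a top set of $h+v$
of measure $Ls$, and let $\tilde v=v\zeta_{E,\theta}$. The rearrangements
agree on $(0,Ls)$ by Property~\ref{R2}. If $|Q|\ge Ls/\theta^2$, then
$\cO(\tilde v,Q)\le2\fint_Q\tilde v\le CH\theta$. For smaller cubes,
$$
\cO(\tilde v,Q)\le2\osc_Qv+2H\,\cO(\zeta_{E,\theta},Q)
\le C\Lip(v)\Bigl(\frac{Ls}{\theta^2}\Bigr)^{1/n}
+\frac{CH}{\log(1/\theta)}\,.
$$
Choose first $\theta$ and then $\kappa$.
\end{proof}

A sequence $h_k$ has {\em profile} $\Phi$ along $s_k\to0$ if
$$
h_k^*(us_k)-h_k^*(s_k)\to\Phi(u)\quad\text{locally uniformly in }
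u\in(0,\infty)\,.
$$
If $f^*$ is log-continuous, then by the Arzel\`a--Ascoli theorem every
sequence $s_k\to0$ has a subsequence along which $f$ has a continuous
profile. The definition of stability and Lemma~\ref{lem-slow} give the
following.

\begin{property}{S}\label{S}
Let $f$ be stable, with profile $\Phi$ along $s_k$. If $\nb{g_k}\to0$, and
if the $v_k$ are uniformly bounded with $\Lip(v_k)s_k^{1/n}\to0$, then
$f+g_k+v_k$ also has profile $\Phi$ along $s_k$.
\end{property}

\section{{\bf Some examples}}

The examples rely on the results of Section~\ref{sec-main}, where we show
that the rearrangement is continuous at $f$ exactly when (i) holds and
$\pm f$ are stable. The following simple test is often enough to handle one
of the two signs.

\begin{lemma}\label{lem-test}
Suppose that for each $\delta>0$ there is a $\gamma>0$ such that
\begin{equation}\label{eq-test}
\bigl|\{x\in Q:f(x)>\esssup_Qf-\delta\}\bigr|\ge\gamma|Q|
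\end{equation}
for all dyadic cubes $Q$. Then $f$ is expanding.
\end{lemma}

\begin{proof}
Let $A\subset\{f>\lambda\}$ with $|A|\le\theta<1$. The maximal dyadic cubes
in which $A$ has density greater than $\theta$ lie in
$\{M\chi_A>\theta\}$, and their total measure is at least
$|A|/(2^n\theta)$. On each of them $\esssup f>\lambda$. Hence
Eq.~\eqref{eq-expand} holds with $K=\gamma/(2^n\theta)$.
\end{proof}

Expanding functions are stable, by Lemma~\ref{lem-expand} below. The test
applies to $\log|P|$ for every nonzero polynomial $P$, since norms on
polynomials of a given degree are equivalent.

\subsection{Bounded functions}

\begin{example}\label{ex-bounded}
{\em Jumps are harmless, but isolated bumps are not.}
On $(0,1)$, the sawtooth $2x-\chi_{(1/2,1)}$, the function $\sin(1/x)$, and
their negatives satisfy Eq.~\eqref{eq-test}. By Theorem~\ref{thm-bounded}
they are points of continuity, although they are not in VMO. On the other
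hand, let
$$
f=4\min\{x,1-x\}+\sum_{j\ge3}\chi_{I_j}\,,\qquad
I_j=(2^{-j},2^{-j}+4^{-j})\,.
$$
The essential range is $[0,2]$. But for any fixed $\theta$,
Eq.~\eqref{eq-expand} fails with $A=I_j$, $\lambda=1$, $\delta=\frac12$,
$K=2$ once $j$ is large. So $f$ is a point of discontinuity.
\end{example}

\subsection{Logarithmic singularities}

\begin{example}\label{ex-pole}
{\em A single pole may have an arbitrary profile.}
Let $\phi$ be increasing and Lipschitz on $[0,\infty)$, with $\phi'$
bounded below by a positive constant near infinity, and let
$f(x)=\phi(-n\log|x|_\infty)$. Then $f^*(s)=\phi(-\log s)$ satisfies (i).
Let $Q=(0,\ell)^n$. If $|x|_\infty=K\ell$ with $K\ge1$, then
$f(x)\le f_Q+C-c\log K$, with constants depending on $\phi$. Hence these
cubes are $\eps$-peaks for a fixed $\eps$, and $f$ is regular. Since $-f$
satisfies Eq.~\eqref{eq-test}, the rearrangement is continuous at $f$. The
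same reasoning applies to $-\log(x_1^2+x_2^2)$ on the unit square.
\end{example}

\begin{example}\label{ex-two}
{\em Two equal poles require an exact logarithm.}
On $(0,1)$, let
$$
f(x)=\phi\bigl(-\log(2\min\{x,1-x\})\bigr)\,.
$$
This function has the same rearrangement as the one in
Example~\ref{ex-pole}, and $-f$ again satisfies Eq.~\eqref{eq-test}. If
$\phi(t)=t+\frac12\sin t$, then $f$ is not stable, by
Lemma~\ref{lem-rigid}. Thus continuity at $f$ cannot be read off
from~$f^*$.

If $\phi(t)=t$, then $f$ is stable. Indeed, let $h=f+g$ with $\nb g$ small,
and let a top set of $h$ of small measure $t$ meet the two halves of the
interval in sets of measure $r_1$ and $r_2$. By Example~\ref{ex-pole}, $f$
is stable on each half. So for $\frac13\le K\le3$ we have
$h\ge h^*(t)-\log K-\delta$ on a subset of measure $Kr_i$ of the $i$th
half. Adding the two measures, we see that $h^*(t)+\log t$ oscillates by at
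most $\delta$ on $[s,2s]$ for small $s$. For fixed $\eps$, no small
interval $Q$ is an $\eps$-peak, because the more distant pole contributes
at least $c|Q|^{1-\eps}$ to Eq.~\eqref{eq-peak}. So here it is the second
alternative that holds, with positive slope.
\end{example}

\begin{example}\label{ex-poly}
{\em The rearrangement is discontinuous at $f=-\log(x_1^2+x_2^4)$.}
Let $0\le\psi\le1$ be Lipschitz, with $\psi=1$ on $[0,1]$ and $\psi=0$ on
$[2,\infty)$. For $r\to0$, set $s=r^3$ and $v=\psi(x_2/r)$, so that
$\Lip(v)s^{1/2}\to0$. Substituting $x=(r^2y_1,ry_2)$, we find for fixed $u$
and small $r$ that
$$
f^*(us)=\Psi_0(u)-4\log r\,,\qquad (f+v)^*(us)=\Psi(u)-4\log r\,.
$$
Here $\Psi_0$ and $\Psi$ are the rearrangements of $-\log(y_1^2+y_2^4)$ and
of $-\log(y_1^2+y_2^4)+\psi(y_2)$ on the positive quadrant. The difference
$\Psi-\Psi_0$ equals $1$ for small $u$ and tends to $0$ as $u\to\infty$. By
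Property~\ref{S}, $f$ is not stable.
\end{example}

\section{{\bf Rearrangements on BMO}}\label{sec-main}

\subsection{Reduction to the tails}
For the necessary conditions, nonnegative perturbations suffice. In the
next two lemmas we assume that
\begin{equation}\label{eq-up}
\nb{(f+g)^*-f^*}\to0\qquad\text{as}\quad \nb g+\|g\|_1\to0\,,\quad g\ge0\,.
\end{equation}

\begin{lemma}\label{lem-nojump}
If Eq.~\eqref{eq-up} holds, then $f^*$ is log-continuous.
\end{lemma}

\begin{proof}
Otherwise there are $\delta>0$, $s_0<1$, and a sequence of pairs
$(s,\sigma)$ with $s\le s_0$, $\sigma/s\to0$, and
$f^*(s-\sigma)-f^*(s+\sigma)\ge\delta$. Choose $\eta$ so that the seminorm
in Eq.~\eqref{eq-up} is at most $\delta/8$ whenever
$\nb g+\|g\|_1\le\eta$. For such $g$, the means of $(f+g)^*-f^*$ on the
first and last quarters of $(s-2\sigma,s+2\sigma)$ differ by at most
$\delta/2$. Hence
\begin{equation}\label{eq-gap}
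(f+g)^*(s-2\sigma)-(f+g)^*(s+2\sigma)\ge\delta/2\,.
\end{equation}
We will show that this gap prevents the top set from moving, although it
can be forced to move.

Let $s'=s+\frac12(1-s_0)s$. By Property~\ref{R3}, there is an $H$ with
$f^*(s/2)-f^*(s')<H$ along the whole sequence. Let $E_0$ be a top set of
$f$ of measure $s$. Choose a set $B$ disjoint from $E_0$, of measure
$\gamma s$, on which $f\ge f^*(s')$, and put $g=H\zeta_{B,\theta}$. By
Property~\ref{B4}, we can fix first $\theta$ and then
$\gamma\le\frac14(1-s_0)$, independently of $(s,\sigma)$, so that
$\nb g+\|g\|_1\le\eta$ and $|\{g>0\}|\le s/4$.

Fix an integer $N>2H/\delta$. For $0\le j\le N$, let $h_j=f+\frac jNg$, and
let $E_j$ be a top set of $h_j$ of measure $s$. Take top sets
$U\subset E_j\subset V$ of $h_j$ of measure $s-2\sigma$ and $s+2\sigma$.
Since $0\le h_{j+1}-h_j<\delta/2$, Eq.~\eqref{eq-gap} shows that $h_{j+1}$
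is strictly larger on $U$ than off $V$. By Property~\ref{R2}, either
$E_{j+1}\supset U$ or $E_{j+1}\subset V$. In both cases
$|E_{j+1}\setminus E_j|\le2\sigma$, and therefore
$|E_N\setminus E_0|\le2N\sigma$.

On the other hand, $W=\{x\in E_0:f(x)\le f^*(s/2),\ g(x)=0\}$ has measure
at least $s/4$, and $h_N$ is strictly larger on $B$ than on $W$. So $E_N$
contains $B$ or is disjoint from $W$. In both cases
$|E_N\setminus E_0|\ge\gamma s$. This contradicts $\sigma/s\to0$.
\end{proof}

\begin{lemma}\label{lem-stable}
If Eq.~\eqref{eq-up} holds, then $f$ is stable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-nojump},
$$
\omega(\kappa):=\sup_{t\le1/2}\bigl(f^*((1-\kappa)t)-f^*((1+\kappa)t)\bigr)
\to0\qquad\text{as }\kappa\to0\,.
$$
Let $d=(f+g)^*-f^*$, $s\le\frac16$, $t\in[s,3s]$, and $\kappa<\frac13$. By
monotonicity of $(f+g)^*$,
$$
\fint_t^{(1+\kappa)t}d-\omega(\kappa)\le d(t)\le
\fint_{(1-\kappa)t}^td+\omega(\kappa)\,.
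$$
Both means differ from the mean of $d$ on $(0,4s)$ by at most
$4\nb d/\kappa$. Therefore
\begin{equation}\label{eq-osc}
\osc_{[s,3s]}d\le8\nb d/\kappa+2\omega(\kappa)\,.
\end{equation}
This settles the perturbations allowed in Eq.~\eqref{eq-up}.

Now let $g$ be arbitrary, with mean zero, and let $E$ be a top set of
$h=f+g$ of measure $3s$. By Property~\ref{B1}, for a suitable constant
$C_0$ and $b=C_0\nb g\log(1/|E|)$, the set $Z=\{g<-b\}$ has measure at most
$Cs^2$. Put
$$
g'=\Bigl(g+C_0\nb g\log\frac{M\chi_E}{|E|}\Bigr)_+\,.
$$
The logarithm is nonnegative, and it is bounded in BMO and in $L^1$ by
Property~\ref{B2} and the weak type inequality. Thus
$\nb{g'}+\|g'\|_1\le C\nb g$. Moreover $g'\ge g+b$ on $E$, and $g'\le g+b$
off $Z$. It follows that
$$
(f+g')^*(t+|Z|)\le h^*(t)+b\le(f+g')^*(t)\,,\qquad s\le t\le2s\,.
$$
Since $|Z|/s\to0$, the claim follows from Eq.~\eqref{eq-osc} for $g'$ and
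the log-continuity of $f^*$.
\end{proof}

\begin{theorem}\label{thm-tails}
The rearrangement is continuous at $f$ if and only if $f^*$ and $(-f)^*$
are log-continuous and $f$ and $-f$ are stable.
\end{theorem}

\begin{proof}
By Property~\ref{R1}, continuity at $f$ and at $-f$ are equivalent, so
necessity follows from the two lemmas.

Conversely, let $\nb{g_k}\to0$. We may assume that the $g_k$ have mean
zero. Then $d_k=(f+g_k)^*-f^*$ tends to zero in $L^1$. Since the
rearrangements are monotone and $f^*$ is continuous, the convergence is
locally uniform on $(0,1)$, by P\'olya's theorem. Near the two endpoints,
we use the stability of $f$ and $-f$. Altogether, there are $\delta_k\to0$
such that $d_k$ oscillates by at most $\delta_k$ on every interval of unit
length in the variable $\tau$. Hence
\begin{equation}\label{eq-dk}
|d_k(s)-d_k(t)|\le\delta_k\bigl(1+|\tau(s)-\tau(t)|\bigr)\,.
\end{equation}
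Averaging over $s,t$ in an interval gives
$\nb{d_k}\le\delta_k(1+2\nb\tau)\to0$.
\end{proof}

To prove Theorem~\ref{thm-main}, it remains to show that a function with
log-continuous rearrangement is stable if and only if it is regular.

\subsection{Sufficiency}

\begin{theorem}\label{thm-suff}
If $f^*$ is log-continuous and $f$ is regular, then $f$ is stable.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,\frac13)$, and let $\eps$ be given by regularity. Both
Eq.~\eqref{eq-peak} and Eq.~\eqref{eq-log} become weaker as $\eps$
decreases, so we may take $\eps$ as small as we wish in terms of $\delta$.
Let $s<\eps/8$ and $h=f+g$. We show that if $\nb g$ is below a threshold
that does not depend on $s$, then $h^*-f^*$ oscillates by at most
$C(1+\nb f)\delta$ on $[s,2s]$.

\smallskip
{\em Case 1: $f$ is $(\delta,\eps)$-logarithmic at scale $s$, with slope
$a$.} Let $\nb g\le c\eps$ and $r,t\in[s,3s]$. Let $A$ be a top set of $h$
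of measure $r$, and put $\lambda=h^*(r)$ and $u=\delta+a\log(t/r)$.
Consider $y\in\Sigma_\eps(A,u)$. At every point $x$ of the set in
Eq.~\eqref{eq-shadow},
$$
g(x)\ge\lambda-f(x)>\lambda-u-f(y)+\eps\log(1/\theta)\,.
$$
Averaging $e^{g/\eps}\chi_A$ over $Q$, we obtain
$$
M(e^{g/\eps}\chi_A)(y)>e^{(\lambda-u-h(y))/\eps}\,e^{g(y)/\eps}\,.
$$
By Property~\ref{B3}, the points of the shadow where
$h\le\lambda-u-\delta$ form a set of measure at most
$Ce^{-2\delta/\eps}r$. This is less than $\delta t$ when $\eps$ is small.
The shadow has measure at least $t$, so
\begin{equation}\label{eq-onesided}
h^*((1-\delta)t)\ge h^*(r)-a\log(t/r)-2\delta\,.
\end{equation}
Taking $g=0$, $r=3s$, $t=s$, we see from Property~\ref{R3} that
$a\le C(1+\nb f)$. Now let $r$ and $t'=(1-\delta)t$ range over $[s,2s]$.
Then Eq.~\eqref{eq-onesided} gives
$$
h^*(t')+a\log t'\ge h^*(r)+a\log r-2(1+a)\delta\,.
$$
So $h^*+a\log$ oscillates by at most $2(1+a)\delta$ on $[s,2s]$. The same
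holds for $f^*+a\log$, and the claim follows.

\smallskip
{\em Case 2: $f$ has an $\eps$-peak $Q$ of measure $s$.} Subtracting
constants, we assume $f_Q=g_Q=0$. Write $\rho(x)=\log(1+|x-x_Q|/\ell)$. By
log-continuity, we can fix $\kappa\in(0,\frac16)$, independent of $s$, so
that $|f^*(t\pm3\kappa s)-f^*(t)|\le\delta$ for $t\in[s,2s]$. Comparison
with a cube of measure $8s$ containing $Q$ shows that
$f^*(3s)\ge-10\nb f$. Set $\Lambda=10\nb f+1$.

Eq.~\eqref{eq-peak} says that $(f+\eps\rho)^*(s/\eps)\le0$. By
Property~\ref{R3}, there is a constant $C_1=C_1(n,\eps,\kappa,\nb f)$ such
that
\begin{equation}\label{eq-fall}
f\le C_1-\eps\rho\quad\text{outside a set of measure }\kappa s\,.
\end{equation}
For $j\ge1$, the points of $Q_0$ with $2^j\ell\le|x-x_Q|<2^{j+1}\ell$ lie
in a cube $Q_j\supset Q$ of measure at most $C2^{jn}s$, and
$|g_{Q_j}|\le Cj\nb g$. If $\nb g\le c\eps$, then by Property~\ref{B1} the
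set of these points where $g>\frac\eps2\rho$ has measure at most
$C2^{-j}s$. Summing over $j$ and using Eq.~\eqref{eq-fall}, we find
$R=R(n,\eps,\kappa,\nb f)$ such that
$$
f\le-\Lambda\quad\text{and}\quad h\le-\Lambda\qquad
\text{for }|x-x_Q|\ge R\ell\,,
$$
outside a set of measure $2\kappa s$. In the region $|x-x_Q|<R\ell$,
Chebyshev's inequality gives $|g|\le\delta$ outside a set of measure
$C_R\nb g\,s/\delta$. This is at most $\kappa s$ when $\nb g$ is small
enough. Thus
$$
\bigl|\max\{h,-\Lambda\}-\max\{f,-\Lambda\}\bigr|\le\delta
\quad\text{outside a set of measure }3\kappa s\,.
$$
Since $f^*\ge-\Lambda+1$ on $(0,3s]$, Property~\ref{R1} yields
$$
f^*(t+3\kappa s)-\delta\le h^*(t)\le f^*(t-3\kappa s)+\delta\,,
\qquad s\le t\le2s\,.
$$
Hence $|h^*-f^*|\le2\delta$ on $[s,2s]$.
\end{proof}

\subsection{Necessity}
Throughout this subsection, $f$ is stable, $f^*$ is log-continuous, and $f$
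has profile $\Phi$ along $s_k\to0$. We write $\ell_k=s_k^{1/n}$. The first
lemma says that a drop in $f^*$ cannot be followed by a long plateau.

\begin{lemma}\label{lem-flat}
Either $\Phi\equiv0$, or $\Phi(u)\to-\infty$ as $u\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ decreases to a finite limit $-\gamma$. Given
$u_0\in(0,1)$ and $\delta>0$, choose $L>1$ with $\Phi(L)<-\gamma+\delta$,
and put $H=\Phi(u_0)+\gamma+1$. Let $\theta_k\to0$ so slowly that
$f^*(s_k/\theta_k^2)-f^*(s_k)\ge-\gamma-o(1)$. Let $E_k$ be a top set of
$f$ of measure $Ls_k$, and set
$$
h_k=f-f^*(s_k)-H\zeta_{E_k,\theta_k}\,.
$$
By Properties~\ref{B4} and~\ref{S}, $h_k$ has profile $\Phi$.

Outside a top set of $f$ of measure $u_0s_k$, we have
$h_k\le-\gamma+\delta$ for large $k$, as one checks separately on $E_k$ and
off $E_k$. So $h_k^*(u_0s_k)\le-\gamma+\delta$. On the other hand,
$h_k\ge-\gamma-o(1)$ on a set of measure at least
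$(\theta_k^{-2}-CL\theta_k^{-1})s_k$. So $h_k^*(us_k)\ge-\gamma-o(1)$ for
each fixed $u$. It follows that $\Phi(u_0)-\Phi(u)\le\delta$ for all $u$.
Since $u_0$ and $\delta$ were arbitrary, $\Phi$ is constant.
\end{proof}

\begin{lemma}[Rigidity]\label{lem-rigid}
Let $h_k=f+g_k$, where $\nb{g_k}\to0$. Suppose there are constants
$H,\gamma>0$ and sets $A_k,B_k\subset\{h_k\ge h_k^*(s_k)-H\}$ such that
$$
|A_k|,\,|B_k|\ge\gamma s_k\,,\qquad \dist(A_k,B_k)/\ell_k\to\infty\,.
$$
Then $\Phi(u)=-a\log u$ for some $a\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-flat}, we may assume that $\Phi(u)\to-\infty$. Then
$m(y)=|\{u>0:\Phi(u)>y\}|$ is finite for all $y\in\R$, and $m(y)\to0$ as
$y\to\infty$. Subtracting constants, we assume $h_k^*(s_k)=0$. Define
$$
w_k(x)=\min\Bigl\{1,\frac{\dist(x,A_k)}{\dist(A_k,B_k)}\Bigr\}\,,
$$
so that $\Lip(w_k)\ell_k\to0$. Let $\pi_k$ be the image of the measure
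$dx/s_k$ under the map $(h_k,w_k):Q_0\to\R\times[0,1]$. Since $h_k$ has
profile $\Phi$, these measures are bounded and tight on each set
$\{y\ge y_0\}$. Along a subsequence, they converge to a measure $\pi$ when
tested against bounded continuous functions that vanish for $y$ near
$-\infty$. By hypothesis, $\pi$ charges both $\{w=0\}$ and $\{w=1\}$.
Choose $w_0\in(0,1)$ with $\pi(\{w=w_0\})=0$, and set
$$
m_1(y)=\pi\bigl((y,\infty)\times[0,w_0)\bigr)\,,\qquad
m_2(y)=\pi\bigl((y,\infty)\times(w_0,1]\bigr)\,.
$$
Neither function vanishes identically.

Let $\psi$ be Lipschitz on $[0,1]$. By Property~\ref{S}, $h_k+\psi(w_k)$
has profile $\Phi$, and $(h_k+\psi(w_k))^*(s_k)$ lies between $\min\psi$
and $\max\psi$. Hence the distribution function of $y+\psi(w)$ under $\pi$
is $m(\cdot-\kappa)$, for some $\kappa$ in this range. Given $\beta\in\R$,
let $\psi$ tend to $\beta\chi_{(w_0,1]}$, with values between $0$ and
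$\beta$. We obtain a number $\kappa(\beta)$ between $0$ and $\beta$ such
that
\begin{equation}\label{eq-split}
m_1(y)+m_2(y-\beta)=m(y-\kappa(\beta))\,.
\end{equation}
This holds for almost every $y$, and hence for all $y$ by right-continuity.

Let $\beta\to-\infty$ in Eq.~\eqref{eq-split}. The second term tends to
zero, and $\kappa(\beta)$ stays bounded because $m_1\not\equiv0$. So $m_1$
is a translate of $m$. By symmetry, so is $m_2$. Therefore, for every
$b\in\R$ there is a $\sigma(b)\in\R$ with
\begin{equation}\label{eq-fe}
m(y)+m(y+b)=m(y-\sigma(b))\qquad\text{for all }y\in\R\,.
\end{equation}

For $b=0$, this says that $m(y-T)=2m(y)$, where $T=\sigma(0)>0$. Let
$\alpha=(\log2)/T$. Then $p(y)=e^{\alpha y}m(y)$ is bounded and
$T$-periodic, with positive mean, and Eq.~\eqref{eq-fe} becomes
$$
p(y)+e^{-\alpha b}p(y+b)=e^{\alpha\sigma(b)}\,p(y-\sigma(b))\,.
$$
Comparing means gives $e^{\alpha\sigma(b)}=1+e^{-\alpha b}$. Comparing the
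moduli of the $j$th Fourier coefficients then gives
$$
\bigl|1+e^{-\alpha b}e^{2\pi ijb/T}\bigr|\,|\hat p(j)|
=(1+e^{-\alpha b})\,|\hat p(j)|\qquad\text{for all }b\in\R\,.
$$
This forces $\hat p(j)=0$ for $j\ne0$. Thus $m$ is a multiple of
$e^{-\alpha y}$. Since $\Phi(1)=0$, we conclude that
$\Phi(u)=-\alpha^{-1}\log u$.
\end{proof}

\begin{theorem}\label{thm-nec}
If $f^*$ is log-continuous and $f$ is stable, then $f$ is regular.
\end{theorem}

\begin{proof}
If not, there are $\delta>0$, $\eps_k\to0$, and $s_k<\eps_k$ such that $f$
has no $\eps_k$-peak of measure $s_k$ and is not
$(\delta,\eps_k)$-logarithmic at scale $s_k$. Passing to a subsequence, we
assume that $f$ has a profile $\Phi$ along $s_k$.

\smallskip
{\em Case 1: $\Phi(u)=-a\log u$ for some $a\ge0$.} Choose $A_k$ and $t_k$
that violate Eq.~\eqref{eq-log} with this slope, and put
$u_k=\delta+a\log(t_k/|A_k|)$. For $y\in Q_0$, consider the function
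$$
X_y(x)=\chi_{A_k}(x)\,e^{(f(y)+u_k-f(x))/\eps_k}\,.
$$
If $y\notin\Sigma_{\eps_k}(A_k,u_k)$, then
$|\{X_y>1/\theta\}\cap Q|\le\theta|Q|$ for all $Q\ni y$ and
$\theta\in(0,1)$. Hence $\fint_QX_y^{1/2}\le1+\int_1^\infty r^{-2}\,dr=2$.
With $\phi_k=\chi_{A_k}e^{-f/(2\eps_k)}$, this says that
\begin{equation}\label{eq-outside}
h_k(y):=f(y)+2\eps_k\log M\phi_k(y)\le-u_k+2\eps_k\log2\,.
\end{equation}
Such points $y$ exist, since the shadow has measure less than $t_k<1$. In
particular $\phi_k$ is integrable. By Properties~\ref{B2} and~\ref{S},
$h_k$ has profile $\Phi$. Since $M\phi_k\ge\phi_k$, we have $h_k\ge0$ on
$A_k$. Therefore
$$
h_k^*(t_k)\ge-a\log(t_k/|A_k|)-o(1)=-u_k+\delta-o(1)\,.
$$
For large $k$, Eq.~\eqref{eq-outside} now shows that the shadow contains
the set $\{h_k\ge h_k^*(t_k)\}$. This set has measure at least $t_k$, a
contradiction.

\smallskip
{\em Case 2: $\Phi$ is not of this form.} By Lemma~\ref{lem-flat},
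$\Phi(u)\to-\infty$. In this case, constants may depend on $f$ and on the
sequence, but not on $k$.

Let $E_k$ be a top set of $f$ of measure $s_k$. For each coordinate
direction, take two parallel hyperplanes that cut off the lowest and the
highest portion of $E_k$ of measure $s_k/(4n)$. By Lemma~\ref{lem-rigid},
applied along subsequences, their distance is at most $C\ell_k$. So there
is a cube $P_k$ of sidelength $C\ell_k$, with $C\ge1$, such that
$A_k=E_k\cap P_k$ has measure at least $s_k/2$. Let $Q_k\subset P_k$ be a
cube of measure $s_k$, with centre $x_k$. Since $f\ge f^*(s_k)$ on a fixed
fraction of $P_k$, we have $f_{Q_k}\ge f^*(s_k)-C$.

Set $g_k=\eps_k\log(1+|x-x_k|/\ell_k)$, so that $\nb{g_k}\to0$. Since $Q_k$
is not an $\eps_k$-peak, for each fixed $u$ and all large $k$ we have
$$
(f+g_k)^*(us_k)\ge f_{Q_k}\ge f^*(s_k)-C\,.
$$
As $f+g_k$ has profile $\Phi$, and $\Phi(u)\to-\infty$, it follows that
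$(f+g_k)^*(s_k)-f^*(s_k)\to+\infty$.

Let $H=\Phi(\frac12)+2$. Since $g_k$ is bounded, $(f+\beta g_k)^*(s_k)$ is
continuous in $\beta$. So for large $k$ there is a $\beta_k\in(0,1)$ such
that $h_k=f+\beta_kg_k$ satisfies
$$
h_k^*(s_k)=f^*(s_k)+H\,.
$$
On $A_k$, we have $h_k\ge f\ge h_k^*(s_k)-H$. Let $B_k$ be the part of a
top set of $h_k$ of measure $s_k$ on which $f\le f^*(s_k/2)$. Then
$|B_k|\ge s_k/2$. On $B_k$,
$$
g_k\ge h_k-f\ge H-\Phi(\tfrac12)-o(1)\ge1\,,
$$
and therefore $|x-x_k|\ge(e^{1/\eps_k}-1)\ell_k$. Thus
$\dist(A_k,B_k)/\ell_k\to\infty$. By Lemma~\ref{lem-rigid}, $\Phi$ is a
logarithm after all, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Theorem~\ref{thm-tails} with Theorems~\ref{thm-suff}
and~\ref{thm-nec}, applied to $f$ and to~$-f$.
\end{proof}

\subsection{Consequences}

\begin{lemma}\label{lem-expand}
Every expanding function in $\bmo(Q_0)$ is stable. Every bounded stable
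function is expanding.
\end{lemma}

\begin{proof}
Let $f$ be expanding. Given $\delta>0$, let $\theta$ correspond to $\delta$
and $K=10$. Choose $\eps$ with $C\theta^{-2}e^{-2\delta/\eps}\le\frac12$,
where $C$ is the constant in Property~\ref{B3}. Let $h=f+g$ with
$\nb g\le c\eps$. Let $E$ be a top set of $h$ of measure $s\le\theta$, and
put $\lambda=h^*(s)$. For $j\in\mathbb Z$, define
$$
A_j=E\cap\{j\delta\le g<(j+1)\delta\}\,,\qquad
B_j=\{f>\lambda-(j+2)\delta\}\cap\{M\chi_{A_j}>\theta\}\,.
$$
Since $A_j\subset\{f>\lambda-(j+1)\delta\}$, we have $|B_j|\ge10|A_j|$.

At a point of $B_j$ where $g<(j-1)\delta$, we have
$M(e^{g/\eps}\chi_{A_j})>\theta e^{\delta/\eps}e^{g/\eps}$. By
Property~\ref{B3}, such points form a set of measure at most $|A_j|/2$. The
same argument with $-g$ applies to the points where $g\ge(j+2)\delta$. The
remaining part of $B_j$ has measure at least $9|A_j|$ and lies in
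$\{h>\lambda-3\delta\}$. Each point belongs to at most three of these
remaining parts. Hence $|\{h>\lambda-3\delta\}|\ge3s$, and
$h^*(s)-h^*(2s)\le3\delta$. This includes the case $g=0$, so $f$ is stable.

Conversely, let $f$ be bounded and stable, and fix $\delta$ and $K$. Since
$f^*(s/2)-f^*(Ks)\to0$ as $s\to0$, Property~\ref{B2} provides an $\eps>0$
such that $h=f+\eps\log M\chi_A$ satisfies
$$
h^*(K|A|)>h^*(|A|/2)-\delta\qquad\text{whenever }0<|A|\le\eps\,.
$$
Let $A\subset\{f>\lambda\}$, where we may assume
$\lambda\ge-\|f\|_\infty-1$. Then $h>\lambda$ on $A$, so
$|\{h>\lambda-\delta\}|\ge K|A|$. On this set we have $f>\lambda-\delta$
and $\eps\log M\chi_A>-2\|f\|_\infty-1-\delta$. This gives
Eq.~\eqref{eq-expand} for sufficiently small $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
For bounded $f$, condition (i) says that $f^*$ is continuous, that is, that
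the essential range of $f$ is an interval. Apply Theorem~\ref{thm-tails}
and Lemma~\ref{lem-expand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-open}]
We let two poles take turns in being the higher one. Let $U_1,U_2$ be the
cubes of sidelength $\frac13$ at two opposite corners $p_1,p_2$ of $Q_0$.
Choose increasing Lipschitz functions $\phi_1,\phi_2$ that vanish for
$t\le n\log3$ and satisfy
$$
\phi_1(t)=t\,,\qquad \phi_2(t)=t+\tfrac t4\sin\log t
\qquad\text{for large }t\,.
$$
Define $f_0=\sum_i\phi_i(-n\log|x-p_i|_\infty)$, and fix $\delta=10^{-3}$.
By Example~\ref{ex-pole} and Theorem~\ref{thm-suff}, $f_0$ is stable on
each $U_i$. So there is an $\eta>0$ such that the following holds for every
$f=f_0+g$ with $\nb g<\eta$. If $F_i(t)=(f|_{U_i})^*(e^{-t})$, then
$F_i-\phi_i$ oscillates by at most $\delta$ on $[t-\log2,t]$ for all large
$t$. Consequently $|F_i(t)-\phi_i(t)|\le2\delta t$ for large $t$. By
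Property~\ref{B1}, after decreasing $\eta$ we also have
\begin{equation}\label{eq-rest}
\bigl|\{f>t/4\}\setminus(U_1\cup U_2)\bigr|=o(e^{-t})
\qquad\text{as }t\to\infty\,.
\end{equation}
We claim that no such $f$ is stable.

The difference $F_2-F_1$ changes sign infinitely often, and its increments
on unit intervals are bounded. So there are $t_k\to\infty$ along which
$F_2-F_1$ is bounded. For large $k$, this forces
$|\sin\log t_k|\le17\delta$. Then $\phi_2'-1$ has constant sign and modulus
at least $0.24$ on $[t_k-1,t_k+1]$. The drops
$D_{i,k}=F_i(t_k)-F_i(t_k-\log2)$ therefore satisfy
$$
|D_{1,k}-D_{2,k}|\ge0.24\log2-2\delta>0.16\,.
$$

Put $s_k=e^{-t_k}$. Let $v_i$ be a Lipschitz function with $0\le v_i\le H$
that equals $H$ on $U_i$ and vanishes on the other cube. Fix $H$ so large
that, for all large $k$, the set of points outside $U_i$ where
$f+v_i>F_i(t_k-\log2)+H$ has measure at most $s_k/100$. This is possible by
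Eq.~\eqref{eq-rest} and the choice of $t_k$. Then for $u=1,2$,
$$
(f|_{U_i})^*(us_k)\le(f+v_i)^*(us_k)-H\le(f|_{U_i})^*((u-0.01)s_k)\,.
$$
The outer terms differ by less than $0.02$. Hence
$(f+v_i)^*(s_k)-(f+v_i)^*(2s_k)$ is within $0.02$ of $D_{i,k}$, and the two
drops, for $i=1$ and $i=2$, differ by more than $0.1$. If $f$ were stable,
then by Lemma~\ref{lem-slow} both would equal $f^*(s_k)-f^*(2s_k)+o(1)$.
This proves the claim, and Theorem~\ref{thm-tails} completes the proof.
\end{proof}

The next corollary explains the role of VMO.

\begin{corollary}\label{cor-vmo}
Let $f$ be stable and $v\in\vmo(Q_0)$. Then $f+v$ is stable, and
$(f+v)^*-f^*$ has oscillation tending to zero on $[s,2s]$ as $s\to0$. If
the rearrangement is continuous at $f$, then it is continuous at $f+v$ if
and only if $(f+v)^*$ is a continuous function.
\end{corollary}

\begin{proof}
Given $\eta>0$, write $v=v_0+v_1$ with $v_0$ Lipschitz and
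$\nb{v_1}\le\eta$. Let $\nb g\le\eta$. For small $s$, Lemma~\ref{lem-slow}
gives $\tilde v_0$ with $\nb{\tilde v_0}\le\eta$ such that
$(f+v+g)^*=(f+v_1+g+\tilde v_0)^*$ on $(0,3s)$. By the stability of $f$,
$$
\osc_{[s,2s]}\bigl((f+v+g)^*-f^*\bigr)\to0\qquad\text{as}\quad\nb g+s\to0\,.
$$
This proves the first two claims. If in addition $f^*$ is log-continuous
and $(f+v)^*$ is continuous, it also shows that $(f+v)^*$ is
log-continuous. Apply the same argument to $-f$ and $-v$, and use
Theorem~\ref{thm-tails}.
\end{proof}

The zero function is stable by Property~\ref{R3}, and $v^*$ has no jumps
when $v\in\vmo$~\cite{bdg2}. So the case $f=0$ of the corollary recovers
both the preservation of VMO and the continuity at points of VMO.

Finally, we consider the cone of nonnegative functions. If $\essinf f=0$,
only the upper tail matters. Extend $f^*$ by zero to $(0,\infty)$, and let
$Sf(x)=f^*(\omega_n|x|^n)$ be the symmetric decreasing rearrangement, where
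$\omega_n$ is the volume of the unit ball.

\begin{corollary}\label{cor-cone}
Let $f\in\bmo(Q_0)$ with $\essinf f=0$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $f_k^*\to f^*$ in $\bmo(0,1)$ whenever $f_k\ge0$ and $f_k\to f$ in
$\bmo(Q_0)$ and in $L^1(Q_0)$.
\item $Sf_k\to Sf$ in $\bmo(\R^n)$ for all such sequences.
\item $f^*$ is log-continuous and $f$ is regular.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Section~4]{bdg1}, the seminorm of $d(\omega_n|x|^n)$ in
$\bmo(\R^n)$ is comparable to that of $d$ in $\bmo(0,\infty)$. So (b)
implies (a). Since (a) implies Eq.~\eqref{eq-up}, it implies (c), by
Lemmas~\ref{lem-nojump} and~\ref{lem-stable} and Theorem~\ref{thm-nec}.

Assume (c). Then $f$ is stable by Theorem~\ref{thm-suff}. The extension of
$f^*$ is continuous, and the $f_k^*$ are nonnegative and decreasing. So
$d_k=f_k^*-f^*$ tends to zero uniformly on $[s,\infty)$ for every $s>0$.
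Hence Eq.~\eqref{eq-dk} holds on $(0,\infty)$ with $\log$ in place of
$\tau$. It follows that $d_k\to0$ in $\bmo(0,\infty)$, which gives (b).
\end{proof}

\end{document}
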